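\documentclass[12pt]{article}

\usepackage{indentfirst}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\newcommand{\eps}{\varepsilon}
\newcommand{\ZZ}{\mathbb{Z}_2}

\begin{document}
\title{Asymptotically optimal bounds for proper conflict-free list-coloring and odd minors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A proper coloring is conflict-free if every non-isolated vertex sees some color exactly once among its neighbors.
Liu proved that for every graph $H$ there is a constant $c_H$ with the following property: if $G$ has no odd $H$-minor and its induced bipartite subgraphs are conflict-free $k$-choosable, then $G$ is conflict-free $(k+c_H)$-choosable.
His proof uses the graph minor structure theorem and gives no explicit value.
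We prove that the best constant for $K_h$ is $(1+o(1))h\sqrt{\log_2 h}$.
For an arbitrary $h$-vertex graph $H$ it is $(\gamma(H)+o(1))h\sqrt{\log_2 h}$, where $\gamma$ is the parameter of Myers and Thomason.
In fact, $\max\{k+36h,(\gamma(H)+o(1))h\sqrt{\log_2 h}\}$ colors suffice.
These results hold with or without lists, and also for odd coloring.
We also show that it is enough to exclude totally odd subdivisions of $H$.
The additive constant is then $O(|V(H)|+|E(H)|)$, which is the correct order for complete graphs.
\end{abstract}

\section{Introduction}

All graphs are finite and simple, and $\log$ denotes the logarithm to base 2.
A coloring of a graph is {\it conflict-free} if for every non-isolated vertex $v$, some color is used on exactly one neighbor of $v$.
Proper colorings with this property were introduced by Fabrici, Lu\v{z}ar, Rindo\v{s}ov\'a and Sot\'ak \cite{flrs}.
A graph is {\it conflict-free $k$-choosable} if it has a proper conflict-free coloring from every assignment of lists of size at least $k$.

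We work with the following generalization from \cite{liu}.
Let $S$ be a set of positive integers with $1\in S$.
A coloring is {\it $S$-achieved} if for every non-isolated vertex $v$, there is a color whose number of occurrences on the neighbors of $v$ belongs to $S$.
A graph is {\it properly $S$-achieved $k$-colorable} if it has a proper $S$-achieved coloring with at most $k$ colors.
It is {\it $S$-achieved $k$-choosable} if it has a proper $S$-achieved coloring from all lists of size at least $k$.
The case $S=\{1\}$ is conflict-free coloring, and the case where $S$ consists of the odd integers is {\it odd coloring}.

The chromatic number does not control these parameters: the 1-subdivision of $K_n$ is bipartite, but each of its proper odd colorings uses at least $n$ colors.
Caro, Petru\v{s}evski and \v{S}krekovski \cite{cps} asked for general classes in which such a gap does not occur.
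Liu \cite{liu} gave two answers.
One is that graphs with no subdivision of a fixed graph have bounded conflict-free choice number; see also Hickingbotham \cite{hick}.
The other concerns odd minors, which are defined in Section \ref{sec:parity}, and applies to dense graphs as well.

\begin{theorem}[{\cite[Theorem 1.9]{liu}}] \label{thm:liu}
For every graph $H$ there is an integer $c$ with the following property.
Let $G$ have no odd $H$-minor, let $1\in S$, and let $k$ be a positive integer.
If all induced bipartite subgraphs of $G$ are $S$-achieved $k$-choosable, then $G$ is $S$-achieved $(k+c)$-choosable.
The same holds for proper $S$-achieved colorability.
\end{theorem}

Let $c_H$ be the least such integer.
The proof in \cite{liu} relies on the graph minor structure theorem and does not estimate $c_H$.
Later, Jim\'enez et al.\ \cite{jim} showed that for conflict-free and odd coloring without lists, the hypothesis on bipartite subgraphs alone gives a coloring with at most $k^2\chi(G)$ colors.
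Graphs with no odd $K_h$-minor have chromatic number $O(h)$, by the linear Hadwiger theorem of Norin and Steiner \cite{nst} and a reduction of Steiner \cite{ste}.
So this is an $O(k^2h)$ bound.
It is very good for small $k$, but it does not bound $c_H$.
If $K_h$ is excluded as an ordinary minor, then \cite{nst} and a transfer result of Jim\'enez, Lintzmayer and Sambinelli \cite{jls} give a proper conflict-free coloring with $O(h)$ colors.
One might therefore expect $c_{K_h}$ to be linear in $h$.
We show that it is not, and we determine it asymptotically.

\subsection{Our results}

For a graph $H$ with $h$ vertices, Myers and Thomason \cite{mt} defined
$$\gamma(H)=\min\Big\{\frac1h\sum_{u\in V(H)}w(u)\ :\ w:V(H)\to[0,\infty),\ \sum_{uv\in E(H)}h^{-w(u)w(v)}\le h\Big\}$$
in order to describe the average degree that forces an $H$-minor.
Taking $w\equiv1$ shows that $\gamma(H)\le1$.
Moreover, $\gamma(K_h)\to1$.
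Indeed, if $w$ has mean at most $1-2\eps$, then at least $\eps h$ vertices have weight at most $1-\eps$, and for large $h$ the edges among them violate the constraint.

Our main result is the following strengthening of Theorem \ref{thm:liu}.

\begin{theorem} \label{thm:main}
For every $\eps>0$ there is an integer $h_0$ with the following property.
Let $H$ be a graph with $h\ge h_0$ vertices, let $G$ have no odd $H$-minor, let $1\in S$, and let $k$ be a positive integer.
Put
$$k'=\max\big\{k+36h,\ \lfloor(\gamma(H)+\eps)h\sqrt{\log h}\rfloor\big\}.$$
\begin{enumerate}
\item If all induced bipartite subgraphs of $G$ are $S$-achieved $k$-choosable, then $G$ is $S$-achieved $k'$-choosable.
\item If all induced bipartite subgraphs of $G$ are properly $S$-achieved $k$-colorable, then $G$ is properly $S$-achieved $k'$-colorable.
\end{enumerate}
\end{theorem}

Both terms in the maximum are needed.

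\begin{theorem} \label{thm:lower}
Let $\eps>0$ and let $h$ be sufficiently large.
\begin{enumerate}
\item For every $h$-vertex graph $H$, there is a graph with no odd $H$-minor whose induced bipartite subgraphs are conflict-free $\lceil10\log h\rceil$-choosable, and whose proper odd colorings all use at least $(\gamma(H)-\eps)h\sqrt{\log h}$ colors.
\item For every $k\ge5$, there is a graph with no odd $K_h$-minor whose induced bipartite subgraphs are conflict-free $k$-choosable, and whose proper odd colorings all use at least $k+h-4$ colors.
\end{enumerate}
\end{theorem}

Conflict-free colorings are odd colorings, so the two theorems give the following.

\begin{corollary}
Uniformly over all $h$-vertex graphs $H$, we have $c_H=(\gamma(H)+o(1))h\sqrt{\log h}$ as $h\to\infty$.
In particular,
$$c_{K_h}=(1+o(1))h\sqrt{\log_2h}.$$
This remains true if $c_H$ is defined using only conflict-free coloring or only odd coloring, with or without lists.
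\end{corollary}

Our method also weakens the hypothesis of Theorem \ref{thm:liu}.
A subdivision of $H$ is {\it totally odd} if every edge of $H$ is replaced by a path of odd length.
Such a subdivision contains $H$ as an odd minor, so excluding it is a weaker assumption than excluding the odd minor.
As a by-product we obtain a linear bound in Liu's theorem on subdivisions.

\begin{theorem} \label{thm:sub}
There is an absolute constant $C$ such that the following hold for all graphs $H$ and $G$, where $m=|V(H)|+|E(H)|$ and $1\in S$.
\begin{enumerate}
\item If $G$ contains no subdivision of $H$, then $G$ is conflict-free $Cm$-choosable.
\item If $G$ contains no totally odd subdivision of $H$ and its induced bipartite subgraphs are $S$-achieved $k$-choosable, then $G$ is $S$-achieved $(k+Cm)$-choosable. The same holds for proper $S$-achieved colorability.
\end{enumerate}
For complete graphs $H$, the term $Cm$ in Statement 2 cannot be replaced by $o(m)$.
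\end{theorem}

Section \ref{sec:frag} reduces the coloring problems to minimal sets with few neighbors, which take the place of the clique-sums in \cite{liu}.
Section \ref{sec:parity} shows that such a set is nearly bipartite or supplies many paths that change parity.
Section \ref{sec:cores} splits graphs with no large bipartite clique minor into small parts.
Theorem \ref{thm:main} is proved in Section \ref{sec:odd}, the upper bounds of Theorem \ref{thm:sub} in Section \ref{sec:sub}, and all lower bounds in Section \ref{sec:lower}.
Section \ref{sec:remarks} lists what remains open.

\section{Fragments} \label{sec:frag}

Fix $S$ with $1\in S$.
To treat the two settings together, we let {\it $r$-good} mean either ``$S$-achieved $r$-choosable'' throughout, or ``properly $S$-achieved $r$-colorable'' throughout.
A conflict-free $r$-choosable graph is $r$-good in both senses.
We use three results of Liu.

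\begin{lemma}[{\cite[Lemma 4.1, Theorem 1.4 and Lemma 4.2]{liu}}] \label{lem:liu}
Let $r$ and $d$ be positive integers.
\begin{enumerate}
\item If $Y\subseteq V(G)$ and all induced subgraphs of $G-Y$ are $r$-good, then $G$ is $(r+2|Y|)$-good.
\item If all minors of $G$ are $d$-degenerate, then $G$ is conflict-free $(2d+1)$-choosable.
\item If at most $d$ vertices of $G$ have degree $d$ or more, then $G$ is conflict-free $(4d-1)$-choosable.
\end{enumerate}
\end{lemma}

For $A\subseteq V(G)$, let $N(A)$ be the set of vertices outside $A$ that have a neighbor in $A$.
We call $A$ a {\it $\xi$-fragment} of $G$ if $|A|\ge2$, $G[A]$ is connected, and $|N(A)|\le\xi$.
The vertex set of any component with an edge is a $\xi$-fragment for all $\xi\ge0$.
So every graph with an edge has a {\it minimal} $\xi$-fragment, with respect to inclusion.

\begin{lemma} \label{lem:peel}
Let $r$ and $\xi$ be positive integers.
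Suppose that every induced subgraph of $G$ with an edge has a $\xi$-fragment $A$ such that all induced subgraphs of $G[A]$ are $r$-good.
Then $G$ is $(r+2\xi)$-good.
\end{lemma}

\begin{proof}
We use induction on $|V(G)|$.
We may assume that $G$ has an edge, and we take a fragment $A$ of $G$ as in the statement.
Let $I$ consist of the vertices of $N(A)$ whose neighbors all lie in $A$.
Put $A'=A\cup I$ and $Z=N(A)-I$.
Then $N(A')=Z$, every vertex of $Z$ has a neighbor in $G-A'$, and $G[A']$ has no isolated vertex.
By Lemma \ref{lem:liu}(1), $G[A']$ is $(r+2|I|)$-good.

Take lists of size at least $r+2\xi$; in the setting without lists, take them all equal.
Color $G-A'$ by induction.
For each $z\in Z$, fix a color that witnesses the $S$-achieved condition at $z$ in $G-A'$.
Delete this color and the color of $z$ from the lists of all vertices of $A'$.
At least $r+2\xi-2|Z|\ge r+2|I|$ colors remain in each list, and equal lists remain equal.
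So $G[A']$ has a proper $S$-achieved coloring from the remaining lists.

The combined coloring is proper.
The witnessing color of a vertex of $Z$ is not used on $A'$, and the witnessing color of a vertex of $A'$ is not used on $Z$.
Hence the coloring is $S$-achieved.
\end{proof}

\begin{lemma} \label{lem:frag}
Let $A$ be a minimal $\xi$-fragment of $G$, and let $Y\subseteq V(G)$ with $|Y|\le\xi/2$.
Then all edges of $G[A-Y]$ lie in the same component of $G-Y$.
\end{lemma}

\begin{proof}
Suppose that two components contain such edges.
One of them, say $Q$, contains at most $\xi/2$ vertices of $N(A)$.
Let $A'$ be the vertex set of a component of $G[A\cap V(Q)]$ that has an edge.
Then $A'\subsetneq A$ and $N(A')\subseteq Y\cup(N(A)\cap V(Q))$.
So $A'$ is a smaller $\xi$-fragment, a contradiction.
\end{proof}

\section{Models and parity} \label{sec:parity}

A {\it signed graph} is a graph $F$ with a function $\sigma:E(F)\to\ZZ$.
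A subgraph $K$ is {\it balanced} if there is $f:V(K)\to\ZZ$ with $\sigma(uv)=f(u)+f(v)$ for all $uv\in E(K)$.
We need two simple facts.
\begin{itemize}
\item[(B1)] Every signed graph has a balanced spanning subgraph with at least half of its edges.
\item[(B2)] Let $K_1,K_2$ be disjoint balanced subgraphs. Consider a set of paths from $K_1$ to $K_2$ whose interiors are pairwise disjoint and avoid $K_1\cup K_2$. Then at least half of these paths can be added to $K_1\cup K_2$ so that the result is balanced.
\end{itemize}
For (B1), choose $f$ at random.
For (B2), let $f_i$ certify that $K_i$ is balanced.
Each path is consistent with one of $f_1\cup f_2$ and $f_1\cup(f_2+1)$.

An {\it $F$-model} in $G$ consists of disjoint trees $T_v\subseteq G$ for $v\in V(F)$, and an edge $e_{uv}$ of $G$ between $T_u$ and $T_v$ for each $uv\in E(F)$.
Let $\theta$ be a coloring of the trees with values in $\ZZ$ that is proper on each tree.
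It makes $F$ a signed graph: we put $\sigma(uv)=1$ exactly when the ends of $e_{uv}$ have the same color.
Adding $f(v)$ to all colors on $T_v$, for each $v$, changes $\sigma(uv)$ to $\sigma(uv)+f(u)+f(v)$.

We say that $G$ has an {\it odd $F$-minor} if the model and $\theta$ can be chosen so that all signs are 1.
This standard definition is equivalent to the one by odd contractions used in \cite{liu}.
A model is {\it bipartite} if the union of its trees and its edges $e_{uv}$ is bipartite.
Thus a subgraph of $F$ is balanced if and only if the corresponding part of the model is bipartite.

Fix a bipartite model and a coloring $\theta$ that is proper on the whole model.
A path of $G$ with distinct ends $x,y$ in the model is {\it breaking} if its length is congruent to $\theta(x)+\theta(y)+1$ modulo 2.
Extending a path along edges of the model does not affect whether it is breaking.
If a breaking path is cut at an internal vertex that lies in the model, then exactly one of the two pieces is breaking.
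Given a family of disjoint paths, we call an end of one of them {\it private} if it lies in a tree of the model that contains no other vertex of these paths.

The next lemma adapts the parity-breaking method of Geelen, Gerards, Reed, Seymour and Vetta \cite{ggrsv} to models of non-complete graphs; see also Kang and Oum \cite{ko}.
We use their packing theorem.

\begin{theorem}[\cite{ggrsv}] \label{thm:oddpaths}
Let $R\subseteq V(G)$ and let $\ell$ be a positive integer.
Then $G$ contains $\ell$ disjoint paths of odd length with both ends in $R$, or some set of at most $2\ell-2$ vertices meets all such paths.
\end{theorem}

\begin{lemma} \label{lem:parity}
Let $j$ be a positive integer and let $A$ be a minimal $12j$-fragment of $G$.
Suppose that $G[A]$ cannot be made bipartite by deleting at most $6j$ vertices.
Let $K$ have minimum degree greater than $24j$, and fix a bipartite $K$-model in $G[A]$.
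Then $G$ contains $j$ disjoint breaking paths that together meet at most $12j$ trees and whose ends are all private.
\end{lemma}

\begin{proof}
In each tree $T_v$, choose a {\it root} $z_v$ such that every component of $T_v-z_v$ is incident with at most half of the edges $e_{uv}$, $u\in N_K(v)$.
A weighted centroid of $T_v$ has this property.
Call an edge of $G$ {\it outer} if it belongs to none of the trees.

\medskip\noindent{\bf Claim 1.} There are $3j$ disjoint breaking paths whose ends are roots.

Suppose not.
Attach a new leaf to every root of color 1, and apply Theorem \ref{thm:oddpaths} to the set consisting of these leaves and the roots of color 0.
Replacing leaves by their roots, we obtain $X\subseteq V(G)$ with $|X|\le6j-2$ that meets every breaking path between roots.

Let $O$ be an odd cycle in $G[A-X]$.
Two disjoint paths in $G-X$ from $O$ to the roots, together with one of the two arcs of $O$ between them, would form a breaking path between roots.
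So by Menger's theorem there is $Y\supseteq X$ with $|Y-X|\le1$ such that no component of $G-Y$ contains both a root and a vertex of $O$.
But $O-Y$ has an edge, and $K$ has an edge $uv$ such that $T_u$ and $T_v$ avoid $Y$.
By Lemma \ref{lem:frag}, that edge of $O$ and $e_{uv}$ lie in the same component of $G-Y$.
This component contains $z_u$, a contradiction.

\medskip\noindent{\bf Claim 2.} The paths in Claim 1 can be chosen to meet only $6j$ trees.

Choose them with as few outer edges as possible.
Suppose that they meet $T_v$ and that $z_v$ is not one of their ends.
Take a shortest path in $T_v$ from $z_v$ to their union; it ends at an internal vertex $w$ of one of the paths.
Cut that path at $w$ and replace its non-breaking piece by the path from $w$ to $z_v$ in $T_v$.
The discarded piece leaves $T_v$, so it has an outer edge.
This contradicts our choice and proves the claim.

\medskip
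For a family of disjoint paths, call a tree {\it free} if it avoids the paths, and {\it busy} if it meets them but contains no private end.
A {\it system} is a family of $3j$ disjoint breaking paths such that every end is private or a root, and at most $6j$ trees are busy.
Claim 2 provides a system, and every system meets at most $12j$ trees.
Choose a system with as few non-private ends as possible and, subject to that, with as few outer edges as possible.

Let $z_v$ be a non-private end.
Then $T_v$ is busy and contains no other end.
Let $u\in N_K(v)$ be such that $T_u$ is free.
Let $R$ be the path that starts in $T_u$ with the edge $e_{uv}$ and follows $T_v$ towards $z_v$ until it first reaches a vertex $w$ of some path $P$ of the system.
If $w=z_v$, then appending $R$ to $P$ gives a system with fewer non-private ends.
So $w$ is an internal vertex of $P$.

Cut $P$ at $w$.
Let $P'$ be the non-breaking piece, and let $y$ be its other end.
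Replacing $P'$ by $R$ gives a system, because the new end is private, all retained private ends stay private, and no tree becomes busy.
Since $R$ has one outer edge, our choice implies that $y$ is private and that $P'$ has at most one outer edge.
The edge of $P'$ at $y$ is outer, since $y$ is private.
Hence $P'-y\subseteq T_v-z_v$.
So the neighbor of $y$ on $P$ lies in the component of $T_v-z_v$ incident with $e_{uv}$.

More than half of the vertices in $N_K(v)$ have free trees.
By the choice of $z_v$, the last conclusion holds for two different components of $T_v-z_v$.
Thus at least two private ends have their neighbors on the paths in $T_v$.
Distinct non-private ends lie in distinct trees, so at most a third of the $6j$ ends are non-private.
Therefore at least $j$ of the paths have two private ends.
\end{proof}

\section{Small dense parts} \label{sec:cores}

In this section and the next, we write
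$$\lambda=h\sqrt{\log h}.$$
The parameters $\eps$ and $\eta$ lie in $(0,1]$, and $h$ is always sufficiently large in terms of them.
Implicit constants depend only on these parameters.
We frequently use that $h=o(\lambda)$.
We need the following known results.

\begin{theorem} \label{thm:known}
There is an absolute constant $C_0$ such that the following hold for all integers $a\ge1$ and $t\ge3$.
\begin{enumerate}
\item {\rm (Mader \cite{mader})} Average degree at least $4a$ forces an $a$-connected subgraph.
\item {\rm (Kostochka \cite{kos}, Thomason \cite{tho1})} Average degree at least $C_0t\sqrt{\log t}$ forces a $K_t$-minor.
\item {\rm (Norin, Postle and Song \cite{nps})} For every $s\ge1$ there is $C_s$ such that every graph of average degree $d\ge C_s$ has a minor of average degree at least $sd$, or a subgraph with at most $C_sd$ vertices and average degree at least $d/C_s$.
\item {\rm (Norin and Postle \cite{np})} A bipartite graph with parts $X,Y$ and no $K_t$-minor has at most $C_0t\sqrt{\log t}\sqrt{|X||Y|}+t(|X|+|Y|)$ edges.
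\end{enumerate}
\end{theorem}

A signed graph is {\it $h$-restricted} if none of its balanced subgraphs has a $K_{26h}$-minor.
Suppose that $G$ has no bipartite $K_{26h}$-model.
Then every signed graph obtained from a model in $G$ is $h$-restricted.
In particular, so is $G$ itself with all signs equal to 1.

An {\it $\eta$-core} of a signed graph is a balanced $\lceil\eta\lambda\rceil$-connected subgraph with at most $\lambda/\eta$ vertices.
Any two vertices of an $\eta$-core are joined in it by at least $\eta\lambda$ internally disjoint paths.
At least $\eta\lambda/2$ of these paths have at most $2/\eta^2$ internal vertices.
Choosing paths greedily gives the following property.
\begin{itemize}
\item[(L)] Let $D$ be a set of at most $\eta\lambda/3$ vertices. Any $O(h)$ pairs of vertices of an $\eta$-core can be joined in the core by paths of length $O(1)$ whose interiors are pairwise disjoint and avoid $D$ and the given vertices.
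\end{itemize}

The next lemma will be used twice, once for finding odd minors and once for coloring.
Its proof assembles a clique minor from several small dense subgraphs.
This idea comes from Thomason \cite{tho2} and Norin, Postle and Song \cite{nps}; Norin and Song \cite{ns} used it for odd minors.

\begin{lemma} \label{lem:partition}
For every $\eps$ there is $C$ with the following property.
The vertex set of every $h$-restricted signed graph $F$ can be partitioned into parts of size at most $C\lambda$ so that the edges between different parts can be oriented with all out-degrees at most $\eps\lambda$.
\end{lemma}

\begin{proof}
Put $\xi=\eps\lambda/3$.

\medskip\noindent{\bf Claim 1.} There is $\eta$, depending only on $\eps$, such that every subgraph of $F$ with average degree at least $\xi$ contains an $\eta$-core.

By (B1), such a subgraph contains a balanced subgraph $B$ of average degree at least $\xi/2$.
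By Theorem \ref{thm:known}(2), $B$ and all its minors have average degree $O(\lambda)$.
By Theorem \ref{thm:known}(3), applied with a large constant $s$, some subgraph of $B$ has $O(\lambda)$ vertices and average degree $\Omega(\lambda)$.
Theorem \ref{thm:known}(1) now proves the claim.

\medskip
By Theorem \ref{thm:known}(2), there is an integer $g\ge2$, depending only on $\eta$, such that average degree at least $\eta^3\lambda/10$ forces a $K_{2s}$-minor, where $s=\lceil26h/g\rceil$.
Put $M=\binom g2$.

\medskip\noindent{\bf Claim 2.} If $A$ is a minimal $\xi$-fragment of $F$, then $F[A]$ does not contain $M+1$ disjoint $\eta$-cores.

Suppose that $Q_0,\dots,Q_M$ are disjoint $\eta$-cores in $F[A]$.
Let $Z$ consist of $4s$ vertices from each of $Q_1,\dots,Q_M$, so $|Z|=O(h)$.
If $|Y|<|Z|$, then each $Q_i-Y$ is connected and has an edge.
By Lemma \ref{lem:frag}, these graphs all lie in one component of $F-Y$.
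So Menger's theorem gives $|Z|$ disjoint paths from $Z$ to $Q_0$, each meeting $Q_0$ only in its last vertex.

For $i=1,\dots,M$ in turn, consider the paths that meet $Q_i$.
Using (L), replace the segment of each of them between its first and last vertices in $Q_i$ by a short path in $Q_i$.
The paths stay disjoint, keep their ends, and gain no vertices outside $Q_i$.
Afterwards their union has $O(h)$ vertices in each $Q_i$.
For $i\ge1$, let $Q_i'$ be obtained from $Q_i$ by deleting the internal vertices of all the paths.
Applying (B2) for $i=1,\dots,M$ in turn, we keep $2s$ of the paths starting in $Q_i$ so that the union $B$ of $Q_0,Q_1',\dots,Q_M'$ and the kept paths is balanced.

Fix $i\ge1$.
Deleting all vertices of the paths from $Q_i$ leaves a graph with minimum degree at least $\eta\lambda/2$ and at most $\lambda/\eta$ vertices.
By averaging, some $\lfloor\eta\lambda/4\rfloor$ of its vertices induce a subgraph of average degree at least $\eta^3\lambda/10$.
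This subgraph contains a $K_{2s}$-model.
By (L), we can join the first vertices of the $2s$ kept paths starting in $Q_i$ to distinct trees of this model, using disjoint paths in $Q_i'$ whose interiors avoid the model.

Split a set of $gs$ labels into $g$ groups of size $s$, and assign the $M$ pairs of groups bijectively to $Q_1,\dots,Q_M$.
Label the kept paths starting in $Q_i$ with the $2s$ labels in the two groups assigned to $Q_i$.
By (L), we can connect the last vertices of equally labeled paths inside $Q_0$, disjointly for different labels.
Any two labels occur together at some $Q_i$.
So $B$ has a $K_{gs}$-minor.
Since $gs\ge26h$, this is a contradiction, and Claim 2 follows.

\medskip
We finish by induction on $|V(F)|$.
If $F$ has no edge, use singleton parts.
Otherwise let $A$ be a minimal $\xi$-fragment.
Let $Y$ be the union of the vertex sets of a maximal family of disjoint $\eta$-cores in $F[A]$.
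By Claim 2, $|Y|\le M\lambda/\eta$.
By Claim 1, $F[A-Y]$ is $\xi$-degenerate.

Let $Y'$ consist of the vertices of $A-Y$ with at least $\xi$ neighbors in $Y$.
For each vertex of $Y'$, keep its edges to $Y$ of the more frequent sign.
These edges form a balanced bipartite graph, so Theorem \ref{thm:known}(4) gives
$$\xi|Y'|/2\le O(\lambda)\sqrt{|Y||Y'|}+26h(|Y|+|Y'|).$$
Hence $|Y'|=O(|Y|)$, and $|Y\cup Y'|\le C\lambda$ for some $C$ depending only on $\eps$.

Take a partition and an orientation for $F-A$ by induction.
Add the part $Y\cup Y'$, if it is non-empty, and make all other vertices of $A$ singleton parts.
Orient $F[A-Y]$ with out-degrees at most $\xi$.
Orient the remaining edges between different parts from $A$ to $N(A)$ and from $A-(Y\cup Y')$ to $Y$.
Every vertex of $A$ gets out-degree at most $3\xi=\eps\lambda$, and the other out-degrees do not change.
\end{proof}

Our first application removes the factor 2 from Lemma \ref{lem:liu}(2) for the graphs that concern us.
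Contracting a vertex into the neighbor that provides its unique color is a device used in \cite{abel,liu,jls}.

\begin{lemma} \label{lem:color}
Suppose that $G$ has no bipartite $K_{26h}$-model and that every minor of $G$ has average degree at most $d$.
Then $G$ is conflict-free $\lfloor d+\eps\lambda\rfloor$-choosable.
\end{lemma}

\begin{proof}
Put $\delta=\eps/8$.
Apply Lemma \ref{lem:partition} to $G$, with all signs 1 and with $\delta$ in place of $\eps$.
We choose a neighbor $\pi(v)$ for every non-isolated vertex $v$.
In each part $P$, as long as some $x\in P$ has at least $\delta\lambda$ neighbors $v\in P$ for which $\pi(v)$ is undefined, put $\pi(v)=x$ for all these neighbors.
This takes at most $C/\delta$ steps in each part.
Choose the remaining values arbitrarily.
Then for every $u\in P$,
\begin{equation} \label{eq:few}
|\{\pi(v):v\in N_G(u)\cap P\}|\le C/\delta+\delta\lambda.
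\end{equation}

Let $J$ be obtained from $G$ by adding the edge $u\pi(v)$ whenever $uv\in E(G)$ and $u\ne\pi(v)$.
A proper coloring of $J$ is a proper conflict-free coloring of $G$, because the color of $\pi(v)$ occurs once in $N_G(v)$.

Let $U\subseteq V(G)$ be non-empty.
The edges of $G[U]$, together with the edges $u\pi(v)$ of $J[U]$ for which $v\notin U$, form a minor of $G$.
To see this, contract each $v\notin U$ with $\pi(v)\in U$ into $\pi(v)$.
So there are at most $d|U|/2$ such edges.
Every other edge of $J[U]$ is $u\pi(v)$ for some adjacent $u,v\in U$.
At most $2\delta\lambda|U|$ such ordered pairs $(u,v)$ have $u$ and $v$ in different parts.
By \eqref{eq:few}, the other pairs produce at most $(C/\delta+\delta\lambda)|U|$ edges.

Hence $J[U]$ has average degree at most $d+6\delta\lambda+2C/\delta\le d+\eps\lambda-1$.
So $J$ can be colored greedily from lists of size $\lfloor d+\eps\lambda\rfloor$.
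\end{proof}

Our second application finds a core that retains almost all of the average degree.

\begin{lemma} \label{lem:core}
For every $\eps$ there is $\eta$ with the following property.
Every $h$-restricted signed graph $F$ of average degree $d>\eps\lambda$ has an $\eta$-core $K$ such that $F[V(K)]$ has average degree at least $d-\eps\lambda$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:partition} with $\eps/4$.
Some part induces a subgraph $F_1$ with $n=O(\lambda)$ vertices and average degree at least $d-\eps\lambda/2$.
In particular, $n>\eps\lambda/2$.
Put $a=\lceil\eps\lambda/40\rceil$ and $\kappa=\lfloor a^2/n\rfloor$.
Then $\kappa\le a$ and $\kappa=\Omega(\lambda)$.

Choose a family of disjoint balanced $\kappa$-connected subgraphs of $F_1$, each with at least $a$ vertices.
Choose it to cover as many vertices as possible and, subject to that, to have as few members as possible.
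It has at most $n/a$ members.
We count the edges of $F_1$ that do not have both ends in one member.
\begin{itemize}
\item The uncovered vertices span at most $4an$ edges. Otherwise (B1) and Theorem \ref{thm:known}(1) would give a new member.
\item An uncovered vertex has fewer than $2\kappa$ neighbors in each member. Otherwise (B2) would let us add it to that member. These edges number at most $2\kappa(n/a)n\le2an$.
\item There is no matching of size $2\kappa$ between two members $K,K'$. Otherwise (B2) would let us merge them along $\kappa$ disjoint edges. By K\H{o}nig's theorem, at most $2\kappa(|V(K)|+|V(K')|)$ edges join them. Over all pairs, these edges number at most $2\kappa(n/a)n\le2an$.
\end{itemize}
Deleting all these edges lowers the average degree by at most $16a\le\eps\lambda/2$.
Since $d-\eps\lambda>0$, the vertex set of some member induces a subgraph of average degree at least $d-\eps\lambda$.
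This member is an $\eta$-core for a suitable $\eta$ depending only on $\eps$.
\end{proof}

\section{Odd minors} \label{sec:odd}

We build odd minors from random branch sets, which are made connected through a small reserved set.
This is the method of Thomason \cite{tho2} and Myers and Thomason \cite{mt}.
In our setting only half of the edges can be guaranteed to have the right sign, which explains the hypothesis of the next lemma.

\begin{lemma} \label{lem:random}
Let $H$ have $h$ vertices.
Let $J$ be a graph with $n\le\lambda/\eta$ vertices and average degree at least $d/2$, where $(\gamma(H)+\eps)\lambda\le d\le n$.
Then there are disjoint sets $B_u\subseteq V(J)$ for $u\in V(H)$, each of size $O(\sqrt{\log h})$, such that for all but $O(h)$ edges $uv$ of $H$, some edge of $J$ joins $B_u$ to $B_v$.
\end{lemma}

\begin{proof}
Put $p=d/n$, so $\eps\eta\le p\le1$.
The function
$$x^{-2}\ln\frac1{1-x/2}=\sum_{i\ge1}\frac{x^{i-2}}{i2^i}$$
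has derivative at most $-\frac12+\sum_{i\ge3}2^{-i}<0$ on $(0,1]$, and it equals $\ln2$ at $x=1$.
Hence $1-p/2\le2^{-p^2}$.
For $x\in V(J)$, put $q_x=1-\deg_J(x)/n>0$.
The mean of the numbers $q_x$ is at most $1-p/2\le2^{-p^2}$.

Put $L=\lceil10/\eps\rceil$, $\delta=1/L$ and $I=\{\delta,2\delta,\dots,L\}$, so $|I|=L^2$.
Take a weighting that attains $\gamma(H)$.
Round every weight up to a positive multiple of $\delta$, and lower the weights exceeding $L$ to $L$.
Call the result $w:V(H)\to I$.
Its mean is at most $\gamma(H)+\delta$.
An edge $uv$ with a lowered end has $w(u)w(v)\ge1$, so
\begin{equation} \label{eq:w}
\sum_{uv\in E(H)}h^{-w(u)w(v)}\le2h.
\end{equation}

For $i\in I$, put $h_i=|w^{-1}(i)|$ and $b_i=\lceil(1+\delta)i\sqrt{\log h}/p\rceil$.
Since $\gamma(H)\le1$,
$$\sum_{i\in I}(h_i+\lceil\delta^4h\rceil)b_i\le(1+\delta)(\gamma(H)+2\delta)\lambda/p+o(\lambda)\le(\gamma(H)+\eps)\lambda/p\le n.$$
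So from a uniformly random ordering of $V(J)$ we can cut disjoint blocks so that, for each $i\in I$, there are $h_i+\lceil\delta^4h\rceil$ blocks of length $b_i$.
We say that these have {\it type} $i$.
Call a sequence $B$ of $b$ vertices {\it typical} if
$$\prod_{x\in B}q_x\le2^{-p^2b/(1+\delta)}\qquad\text{and}\qquad\frac1n\sum_{x\in V(J):\,N_J(x)\cap B=\emptyset}q_x^{-b}\le\log h.$$

First let $B$ consist of $b_i$ independent uniformly random vertices.
Since $b_i\to\infty$ and $p\ge\eps\eta$, Chebyshev's inequality shows that the mean of $q_x$ over $B$ is at most $2^{-p^2/(1+\delta)}$ with probability $1-o(1)$.
The first condition then holds by the inequality of arithmetic and geometric means.
The left side of the second condition has expectation 1.
So $B$ is typical with probability $1-o(1)$.

Next fix a typical $B$ of length $b_i$, and let $B'$ consist of $b_j$ independent uniformly random vertices.
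Let $W=\prod_{x\in B'}q_x^{-b_i}$ if no edge joins $B$ to $B'$, and let $W=0$ otherwise.
The second condition for $B$ shows that $W$ has expectation at most $(\log h)^{b_j}=h^{o(1)}$.
If $B'$ is typical and no edge joins $B$ to $B'$, then
$$W\ge2^{p^2b_ib_j/(1+\delta)}\ge h^{(1+\delta)ij}.$$
By Markov's inequality, this happens with probability $o(h^{-ij})$.

A sample of $b_i+b_j$ independent vertices has no repetition with probability $1-o(1)$.
Conditioned on this event, it is distributed as two of our blocks.
So both estimates also hold for the blocks.
By Markov's inequality, we can fix the blocks so that for all $i,j\in I$:
\begin{itemize}
\item at least $h_i+\delta^4h/2$ blocks of type $i$ are typical, and
\item at most $h^{2-ij}$ ordered pairs of distinct typical blocks of types $i$ and $j$ have no edge between them.
\end{itemize}
Assign to the vertices $u$ of $H$ distinct typical blocks $B_u$ of type $w(u)$, uniformly at random.
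For $uv\in E(H)$, the pair $(B_u,B_v)$ is uniform over $\Omega(h^2)$ pairs.
So the probability that no edge joins $B_u$ to $B_v$ is $O(h^{-w(u)w(v)})$.
The lemma now follows from \eqref{eq:w}.
\end{proof}

\begin{lemma} \label{lem:dense}
Let $H$ have $h$ vertices.
Let $F$ be a signed graph obtained from a model in $G$.
Suppose that $F$ has average degree at least $(\gamma(H)+\eps)\lambda$ and has a spanning $\eta$-core $K$.
Suppose also that the bipartite $K$-model has $h$ disjoint breaking paths that together meet at most $12h$ trees and whose ends are all private.
Then $G$ has an odd $H$-minor.
\end{lemma}

\begin{proof}
Choose the coloring $\theta$ so that all edges of $K$ have sign 0.
Index the breaking paths as $P_u$ for $u\in V(H)$.
Let $x_u^0,x_u^1\in V(F)$ index the trees containing the ends of $P_u$.
Let $D$ be the set of vertices of $F$ whose trees meet the paths, so $|D|\le12h$.

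Put each vertex of $V(F)-D$ into a set $R$ independently with probability $\eps\eta/10$.
Recall that any two vertices are joined in $K$ by at least $\eta\lambda/2$ internally disjoint paths of length $O(1)$.
By Chernoff's inequality and a union bound, we can fix $R$ so that $|R|\le\eps\lambda/5$ and the following holds.
\begin{itemize}
\item[$(*)$] Any two vertices are joined in $K$ by $\Omega(\lambda)$ internally disjoint paths of length $O(1)$ whose interiors are non-empty and lie in $R$.
\end{itemize}
In particular, every vertex has $\Omega(\lambda)$ neighbors in $R$ in the graph $K$.

The graph $F_0=F-(R\cup D)$ has average degree
$$d\ge(\gamma(H)+\eps)\lambda-2|R\cup D|\ge(\gamma(H)+\eps/2)\lambda.$$
A random choice gives $f:V(F_0)\to\ZZ$ such that at least half of the edges $xy$ of $F_0$ satisfy
\begin{equation} \label{eq:odd}
\sigma(xy)+f(x)+f(y)=1.
\end{equation}
Apply Lemma \ref{lem:random}, with $\eps/2$, to the spanning subgraph $J$ of $F_0$ formed by these edges.
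For $u\in V(H)$ and $i\in\ZZ$, put
$$B_u^i=\{x_u^i\}\cup\{x\in B_u:f(x)=i\}.$$

We enlarge these $2h$ disjoint sets, one at a time, so that each induces a connected subgraph of $K$.
We only add vertices of $R$ that have not been used before.
As long as $o(\lambda)$ vertices have been used, every vertex has $\Omega(\lambda)$ unused neighbors in $R$ in the graph $K$.
Since $|R|=O(\lambda)$, for any set of vertices there is an unused vertex adjacent to a constant fraction of it.
So we can greedily choose $O(\log\log h)$ unused vertices that dominate $B_u^i$ in $K$, and connect them by paths from $(*)$.
In total this uses $O(h\log\log h)=o(\lambda)$ vertices, so the process can be completed.

There are $O(h)$ edges $uv$ of $H$ for which $J$ has no edge between $B_u$ and $B_v$.
For each of them, take a path from $(*)$ between $x_u^0$ and $x_v^1$ with unused interior, and add its interior to $B_u^0$.
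Extend $f$ by putting $f=i$ on each enlarged set $B_u^i$.
The last edge of each path just added has sign 0, so it satisfies \eqref{eq:odd}.
Thus for every $uv\in E(H)$, some edge of $F$ between $B_u^0\cup B_u^1$ and $B_v^0\cup B_v^1$ satisfies \eqref{eq:odd}.

For $x\in B_u^i$, recolor $T_x$ by $\theta+i$.
The trees indexed by $B_u^i$, joined along a spanning tree of $K[B_u^i]$, form a properly colored tree in $G$.
The breaking paths meet these $2h$ trees only in their ends.
Since $P_u$ is breaking, the new coloring extends properly along $P_u$, which joins the two trees belonging to $u$ into one.
An edge $e_{xy}$ is monochromatic in the new coloring exactly when $xy$ satisfies \eqref{eq:odd}.
So we have found an odd $H$-minor.
\end{proof}

These lemmas combine into the structure theorem behind our main result.

\begin{theorem} \label{thm:structure}
Let $H$ have $h$ vertices, where $h$ is sufficiently large in terms of $\eps$.
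Let $G$ have no odd $H$-minor, and let $A$ be a minimal $12h$-fragment of $G$.
Then one of the following holds.
\begin{enumerate}
\item $G[A]$ can be made bipartite by deleting at most $6h$ vertices.
\item $G[A]$ has no bipartite $K_{26h}$-model, and every minor of $G[A]$ has average degree at most $(\gamma(H)+\eps)\lambda$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume that Statement 1 fails, so Lemma \ref{lem:parity} applies with $j=h$.

Suppose that $G[A]$ has a bipartite $K_{26h}$-model.
Take $h$ breaking paths from Lemma \ref{lem:parity}, and let $T_i^0,T_i^1$ be the trees containing the ends of the $i$th path.
Exchange the two colors on every $T_i^1$.
Then $T_i^0$, $T_i^1$ and the $i$th path form a properly colored tree, and the model edge between $T_i^0$ and $T_{i'}^1$ is monochromatic for all $i\ne i'$.
So $G$ has an odd $K_h$-minor and hence an odd $H$-minor, a contradiction.

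Now suppose that $G[A]$ has a model of a graph $F$ of average degree greater than $(\gamma(H)+\eps)\lambda$.
By the previous paragraph, the signed graph $F$ is $h$-restricted.
Lemma \ref{lem:core}, with $\eps/2$, gives an $\eta$-core $K$ such that $F[V(K)]$ has average degree at least $(\gamma(H)+\eps/2)\lambda$.
The minimum degree of $K$ is at least $\eta\lambda>24h$, so Lemma \ref{lem:parity} applies to the $K$-model.
Lemma \ref{lem:dense}, applied to $F[V(K)]$ with $\eps/2$, then gives an odd $H$-minor, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\eps\le1$.
Put
$$r=\max\{k+12h,\lfloor(\gamma(H)+2\eps/3)\lambda\rfloor\}.$$
Let $A$ be a minimal $12h$-fragment of an induced subgraph of $G$, and apply Theorem \ref{thm:structure} with $\eps/3$.
Both outcomes are inherited by induced subgraphs of $G[A]$.
In the first outcome, these subgraphs are $(k+12h)$-good by Lemma \ref{lem:liu}(1).
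In the second, they are $r$-good by Lemma \ref{lem:color}, applied with $\eps/3$.
So $G$ is $(r+24h)$-good by Lemma \ref{lem:peel}.
Since $24h\le\eps\lambda/3$, we have $r+24h\le k'$.
\end{proof}

\section{Subdivisions} \label{sec:sub}

The case distinction in this section follows the structure theorems of Grohe and Marx \cite{gm} for subdivisions and of Kawarabayashi \cite{kaw} for totally odd subdivisions.
To keep the bound linear, we route through a highly connected minor instead of a complete one.
The next lemma is a variant of an argument of Robertson and Seymour \cite[Section 5]{rs}.

A {\it separation} of $G$ is a pair $(U,W)$ with $U\cup W=V(G)$ and no edge between $U-W$ and $W-U$.
Its {\it order} is $|U\cap W|$.

\begin{lemma} \label{lem:attach}
Let $K$ be $(2\ell+1)$-connected.
Fix a $K$-model in $G$ and a set $Z$ of $\ell$ vertices outside the model.
Call a separation $(U,W)$ relevant if $Z\subseteq U$ and some tree avoids $U$.
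Suppose that every relevant separation has order at least $\ell$.
Then there are $\ell$ disjoint paths starting in $Z$ that together meet at most $2\ell$ trees and whose last vertices are private.
\end{lemma}

\begin{proof}
Contract edges of the trees as long as the hypothesis remains true.
Suitable paths in the contracted graph lift to $G$, so we may assume that no further edge can be contracted.
Then every edge of a tree has both ends in $U\cap W$ for some relevant separation $(U,W)$ of order $\ell$.

For a relevant separation $(U,W)$ of order $\ell$, every tree that avoids $U\cap W$ avoids $U$, because $K$ stays connected when at most $\ell$ vertices are deleted.
So $U$ meets at most $\ell$ trees.
Choose such a separation with $U$ maximal; note that $(Z,V(G))$ is a candidate.
If $(U',W')$ is another one, then $(U\cap U',W\cup W')$ and $(U\cup U',W\cap W')$ are relevant, and their orders sum to $2\ell$.
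Both orders therefore equal $\ell$, and so $U'\subseteq U$.

It follows that every tree avoiding $U$ is a single vertex.
Let $R$ be the set of these vertices, so $|R|>\ell$.
A set of fewer than $\ell$ vertices separating $Z$ from $R$ would give a relevant separation of order less than $\ell$.
So there are $\ell$ disjoint paths from $Z$ to $R$, each meeting $R$ only in its last vertex.
They meet $\ell$ trees in $R$ and at most $\ell$ other trees.
\end{proof}

\begin{proof}[Proof of Statements 1 and 2 of Theorem \ref{thm:sub}]
We may assume that $H$ has an edge, since otherwise $|V(G)|<m$.
For Statement 1, take $S=\{1\}$ and work with lists.
Put $j=10m$ and $\ell=2|E(H)|\le2m$.
The hypotheses pass to induced subgraphs.
By Lemma \ref{lem:peel}, it suffices to consider a minimal $12j$-fragment $A$ of $G$, and to show that all induced subgraphs of $G[A]$ are $O(m)$-good for Statement 1, or $(k+O(m))$-good for Statement 2.

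By Lemma \ref{lem:liu}(2), we may assume that $G[A]$ has a minor of average degree at least $8000m$.
By (B1) and Theorem \ref{thm:known}(1), $G[A]$ then has a bipartite model of a $1000m$-connected graph $K$.
By Lemma \ref{lem:liu}(3), we may assume that there are distinct {\it branch vertices} $b_u$, $u\in V(H)$, of degree at least $4m$ in $G[A]$.

For Statement 2, Lemma \ref{lem:liu}(1) lets us assume that $G[A]$ cannot be made bipartite by deleting at most $6j$ vertices.
We then take $j$ breaking paths from Lemma \ref{lem:parity}.
For Statement 1 we take no paths.
A {\it switch} is the union of one of these paths and the two trees containing its ends.

We modify the model as follows.
Discard the trees that meet the breaking paths but belong to no switch.
Regard each switch as a single tree, and then discard all trees containing a branch vertex.
At most $12j+m=121m$ vertices of $K$ are affected.
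The result is a model of an $800m$-connected graph $K^*$, because the unaffected vertices induce an $879m$-connected graph in which every remaining switch has at least $879m$ neighbors.

Let $G^+$ be obtained from $G$ by replacing each $b_u$ by $\deg_H(u)$ copies, each adjacent to those neighbors of $b_u$ that are not branch vertices.
Let $Z$ be the set of the $\ell$ copies.
Suppose that $G^+$ has a relevant separation $(U,W)$ of order less than $\ell$, with respect to $Z$ and the $K^*$-model.
Then some copy of some $b_u$ lies in $U-W$.
Let $Y$ consist of $(U\cap W)-Z$ and the branch vertices other than $b_u$, so $|Y|<3m$.
The vertex $b_u$ is incident with an edge of $G[A-Y]$.
A tree avoiding $U$ is also incident with such an edge, namely a model edge to another tree avoiding $Y$.
By Lemma \ref{lem:frag}, $G-Y$ contains a path from $b_u$ to the tree avoiding $U$.
This contradicts the fact that $(U,W)$ is a separation.

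So Lemma \ref{lem:attach} applies.
In $G$ it gives $\deg_H(u)$ paths starting at each $b_u$, which we call {\it legs}.
The legs are disjoint except at their first vertices, and they contain no other branch vertices.
If a leg ends in the interior of the path of a switch, extend it along that path to one of its ends.
Now the legs end in distinct trees of the $K$-model.
For Statement 2, at least $j-m-2\ell\ge|E(H)|$ switches of the $K^*$-model avoid the legs.

Assign to each edge $uv$ of $H$ its own leg at $b_u$ and its own leg at $b_v$.
All paths in the bipartite $K$-model between the last vertices of these two legs have the same parity.
For Statement 1, and for Statement 2 when this parity gives an odd path from $b_u$ to $b_v$, we pair the two trees containing these last vertices.
Otherwise we take an unused switch avoiding the legs, and pair these two trees with the two trees of the switch.
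Passing through the switch changes the parity.
This defines at most $2m$ disjoint pairs of vertices of $K$.

Delete from $K$ every unpaired vertex that was affected above or whose tree meets a leg.
At most $125m$ vertices are deleted, so the remaining graph is $20m$-connected.
Thomas and Wollan \cite{tw} proved that in a $10a$-connected graph, any $a$ disjoint pairs of vertices can be joined by disjoint paths.
Join our pairs in this way and lift the paths to the model.
Together with the legs and the chosen switches, they give a subdivision of $H$, which is totally odd in the case of Statement 2.
This contradiction completes the proof.
\end{proof}

\section{Lower bounds} \label{sec:lower}

All our examples are obtained from a complete graph $K_n$ by subdividing some of its edges once.
We call the vertices of $K_n$ {\it original}.

\begin{lemma} \label{lem:examples}
Let $G$ be such a graph.
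Every proper odd coloring of $G$ uses at least $n$ colors.
Every subgraph of $G$ with at most $a$ original vertices is conflict-free $\max\{a,5\}$-choosable.
\end{lemma}

\begin{proof}
Any two original vertices are adjacent or form the neighborhood of a vertex.
So they receive different colors in every proper odd coloring.

For the second statement, first give distinct colors to the original vertices of the subgraph.
Then color the other vertices one at a time.
Each has at most two neighbors.
For each such neighbor $v$, avoid the color of $v$ and the color of the first colored neighbor of $v$, if there is one.
At most four colors are forbidden.
In the end, the first colored neighbor of each non-isolated vertex has a color that is unique in that neighborhood.
\end{proof}

Let $G_n$ be obtained from $K_n$ by subdividing each edge independently with probability $1/2$.
Suppose that $n\le h^2$, and put $a=\lceil5\log h\rceil$.
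The probability that some $a$ original vertices are pairwise non-adjacent is at most $(h^22^{-(a-1)/2})^a=o(1)$.
By Lemma \ref{lem:examples}, the following therefore holds with probability $1-o(1)$ as $h\to\infty$:
\begin{equation} \label{eq:bip}
\text{all induced bipartite subgraphs of $G_n$ are conflict-free $\lceil10\log h\rceil$-choosable.}
\end{equation}
The calculation below adapts the usual one for minors of random graphs, as in \cite{mt}.

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For Statement 1, we may assume that $\gamma(H)>\eps$, since otherwise $K_1$ is an example.
Put $n=\lceil(\gamma(H)-\eps)h\sqrt{\log h}\rceil$.
By Lemma \ref{lem:examples} and \eqref{eq:bip}, it suffices to show that $G_n$ has no odd $H$-minor with probability $1-o(1)$.

Consider a model witnessing an odd $H$-minor, with coloring $\theta$.
Let $B_u$ be the set of original vertices in $T_u$.
If $B_u=\emptyset$, then $T_u$ is a single vertex of degree 2.
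So at most $2h$ edges $uv$ of $H$ have $|B_u||B_v|=0$.
For every other edge $uv$, the monochromatic edge $e_{uv}$ gives $x\in B_u$ and $y\in B_v$ such that either $xy$ is not subdivided and $\theta(x)=\theta(y)$, or $xy$ is subdivided and $\theta(x)\ne\theta(y)$.

There are at most $(2h+1)^n=\exp(O(h\log^{3/2}h))$ choices for the sets $B_u$ and the colors on them.
Fix a choice in which at most $2h$ edges $uv$ have $|B_u||B_v|=0$.
Each pair $x,y$ meets the condition above independently with probability $1/2$.
Put $w(u)=|B_u|/\sqrt{\log h}$.
For large $h$, the mean of $w+\eps/2$ is less than $\gamma(H)$.
Hence
$$\sum_{uv\in E(H)}2^{-|B_u||B_v|}=\sum_{uv\in E(H)}h^{-w(u)w(v)}\ge h^{\eps^2/4}\sum_{uv\in E(H)}h^{-(w(u)+\eps/2)(w(v)+\eps/2)}>h^{1+\eps^2/4}.$$
The probability that our choice comes from an odd $H$-minor is at most the product of $1-2^{-|B_u||B_v|}$ over the edges with $|B_u||B_v|>0$.
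This is at most $\exp(2h-h^{1+\eps^2/4})$, and a union bound proves Statement 1.

For Statement 2, take $K_{k+h-4}$, fix a set $Q$ of $h-2$ vertices, and subdivide every edge that does not have both ends in $Q$.
Deleting $h-3$ vertices of $Q$ leaves a bipartite graph, which has no odd $K_3$-minor.
So the graph has no odd $K_h$-minor.
An induced bipartite subgraph contains at most two vertices of $Q$, and hence at most $k$ original vertices.
Now apply Lemma \ref{lem:examples}.
\end{proof}

\begin{proof}[Proof of the last assertion of Theorem \ref{thm:sub}]
Put $n=\lfloor h^2/10\rfloor$.
By Chernoff's inequality and a union bound, with probability $1-o(1)$ every set of $h$ original vertices of $G_n$ contains at least $h^2/5$ subdivided pairs.
Fix an outcome with this property that also satisfies \eqref{eq:bip}.

In a totally odd subdivision of $K_h$ in $G_n$, the branch vertices would be original.
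Each subdivided pair among them would need its own further original vertex, which is impossible since $h^2/5>n$.
So $G_n$ has no totally odd subdivision of $K_h$.
By Lemma \ref{lem:examples}, the additive term for $H=K_h$ is at least $\lfloor h^2/10\rfloor-\lceil10\log h\rceil$.
\end{proof}

\section{Concluding remarks} \label{sec:remarks}

For $H=K_h$ and $k\ge\lceil10\log h\rceil$, Theorems \ref{thm:main} and \ref{thm:lower} show that the largest number of colors required under the hypothesis of Theorem \ref{thm:liu} is
$$(1+o(1))\max\{k,h\sqrt{\log h}\}.$$
For $k\ge2h\sqrt{\log h}$ and large $h$, it lies between $k+h-4$ and $k+36h$.
We have not determined the best coefficient of $h$.
Some lower bound on $k$ is necessary in these statements: for conflict-free coloring without lists and $k=o(\log^{1/4}h)$, the $O(k^2h)$ bound derived from \cite{jim} is smaller.

When $\gamma(H)=o(1)$, for example when $H$ has $h^{1+o(1)}$ edges, Theorem \ref{thm:main} gives only $c_H=o(h\sqrt{\log h})$.
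Theorem \ref{thm:sub} gives $c_H=O(h)$ when $H$ has $O(h)$ edges.
We do not know the order of $c_H$ in the range between these cases.

Finally, Statement 1 of Theorem \ref{thm:sub} has the correct order when $H$ has $O(h)$ edges, as $K_{h-1}$ shows.
For complete graphs it leaves a logarithmic gap.
Graphs with no subdivision of $K_h$ can have chromatic number $\Omega(h^2/\log h)$ \cite{ef}, and Liu and Luo \cite{ll} recently proved a matching upper bound on their chromatic number.

\begin{question}
Is every graph with no subdivision of $K_h$ conflict-free $O(h^2/\log h)$-choosable?
\end{question}

\begin{thebibliography}{99}

\bibitem{abel} Z. Abel, V. Alvarez, E. D. Demaine, S. P. Fekete, A. Gour, A. Hesterberg, P. Keldenich and C. Scheffer, Conflict-free coloring of graphs, SIAM J. Discrete Math. 32 (2018).

\bibitem{cps} Y. Caro, M. Petru\v{s}evski and R. \v{S}krekovski, Remarks on proper conflict-free colorings of graphs, Discrete Math. 346 (2023).

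\bibitem{ef} P. Erd\H{o}s and S. Fajtlowicz, On the conjecture of Haj\'os, Combinatorica 1 (1981).

\bibitem{flrs} I. Fabrici, B. Lu\v{z}ar, S. Rindo\v{s}ov\'a and R. Sot\'ak, Proper conflict-free and unique-maximum colorings of planar graphs with respect to neighborhoods, Discrete Appl. Math. 324 (2023).

\bibitem{ggrsv} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the odd-minor variant of Hadwiger's conjecture, J. Combin. Theory Ser. B 99 (2009).

\bibitem{gm} M. Grohe and D. Marx, Structure theorem and isomorphism test for graphs with excluded topological subgraphs, SIAM J. Comput. 44 (2015).

\bibitem{hick} R. Hickingbotham, Odd colourings, conflict-free colourings and strong colouring numbers, arXiv:2203.10402.

\bibitem{jim} A. Jim\'enez, K. Knauer, C. N. Lintzmayer, M. Matamala, J. P. Pe\~na, D. A. Quiroz, M. Sambinelli, Y. Wakabayashi, W. Yu and J. Zamora, Boundedness for proper conflict-free and odd colorings, arXiv:2308.00170.

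\bibitem{jls} A. Jim\'enez, C. N. Lintzmayer and M. Sambinelli, Proper conflict-free 7-coloring of planar graphs, arXiv:2608.00555.

\bibitem{ko} D. Y. Kang and S. Oum, Improper coloring of graphs with no odd clique minor, arXiv:1612.05372.

\bibitem{kaw} K. Kawarabayashi, Totally odd subdivisions and parity subdivisions: structures and coloring, Proc. 24th ACM--SIAM Symposium on Discrete Algorithms (2013).

\bibitem{kos} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, Combinatorica 4 (1984).

\bibitem{liu} C.-H. Liu, Proper conflict-free list-coloring, odd minors, subdivisions, and layered treewidth, Discrete Math. 347 (2024); arXiv:2203.12248.

\bibitem{ll} C.-H. Liu and J. Luo, Chromatic number of graphs excluding a subdivision of a complete graph, arXiv:2612.15250.

\bibitem{mader} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend grosser Kantendichte, Abh. Math. Sem. Univ. Hamburg 37 (1972).

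\bibitem{mt} J. S. Myers and A. Thomason, The extremal function for noncomplete minors, Combinatorica 25 (2005).

\bibitem{np} S. Norin and L. Postle, Connectivity and choosability of graphs with no $K_t$ minor, J. Combin. Theory Ser. B 158 (2023).

\bibitem{nps} S. Norin, L. Postle and Z.-X. Song, Breaking the degeneracy barrier for coloring graphs with no $K_t$ minor, Adv. Math. 422 (2023).

\bibitem{ns} S. Norin and Z.-X. Song, A new upper bound on the chromatic number of graphs with no odd $K_t$ minor, arXiv:1912.07647.

\bibitem{nst} S. Norin and R. Steiner, A proof of the linear Hadwiger conjecture, arXiv:2610.05291.

\bibitem{rs} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, J. Combin. Theory Ser. B 63 (1995).

\bibitem{ste} R. Steiner, Asymptotic equivalence of Hadwiger's conjecture and its odd minor-variant, J. Combin. Theory Ser. B 155 (2022).

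\bibitem{tw} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, European J. Combin. 26 (2005).

\bibitem{tho1} A. Thomason, An extremal function for contractions of graphs, Math. Proc. Cambridge Philos. Soc. 95 (1984).

\bibitem{tho2} A. Thomason, The extremal function for complete minors, J. Combin. Theory Ser. B 81 (2001).

\end{thebibliography}

\end{document}
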